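\documentclass[reqno,10pt,a4paper]{article}

\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setlist{itemsep=2pt,parsep=0pt,topsep=2pt}
\usepackage{titlesec}
\titleformat{\section}[block]{\normalfont\Large\filcenter\bfseries}{\thesection.}{.33em}{}
\titleformat{\subsection}[runin]{\normalfont\normalsize\bfseries}{\thesubsection.}{.33em}{}[.]

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{scorollary}{Corollary}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\mcA}{\mathcal A}
\newcommand{\mcB}{\mathcal B}
\newcommand{\mcC}{\mathcal C}
\newcommand{\mcD}{\mathcal D}
\newcommand{\mcE}{\mathcal E}
\newcommand{\mcF}{\mathcal F}
\newcommand{\mcM}{\mathcal M}
\newcommand{\mcN}{\mathcal N}
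\newcommand{\mcO}{\mathcal O}
\newcommand{\mcP}{\mathcal P}
\newcommand{\mcQ}{\mathcal Q}
\newcommand{\mcS}{\mathcal S}
\newcommand{\mcT}{\mathcal T}
\newcommand{\mcV}{\mathcal V}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\sfW}{\mathsf W}
\newcommand{\simp}{\mathsf s}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\PrL}{\mathsf{Pr}^{\mathrm L}}
\newcommand{\Pres}{\mathsf{Pres}}
\newcommand{\Cof}{\mathsf{Cof}}
\newcommand{\CofCat}{\mathsf{CofCat}}
\newcommand{\Cocomp}{\mathsf{Cocomp}}
\newcommand{\Pair}{\mathsf{Pair}}
\newcommand{\App}{\mathsf{App}}
\newcommand{\Obj}{\mathbf O}
\newcommand{\Arr}{\mathbf A}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cto}{\rightarrowtail}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Mod}{Mod}
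\DeclareMathOperator{\LMod}{LMod}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title{The homotopy theory of enriched cofibration categories\thanks{%
\emph{2020 Mathematics Subject Classification}. Primary 55U35; Secondary 18D20, 18N60.\newline
\emph{Key words and phrases}. cofibration category, enrichment, monoidal $\infty$-category, rectification.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Szumi\l o, cofibration categories have the same homotopy theory as cocomplete $\infty$-categories. We prove the enriched version over an arbitrary base: for every monoidal category $\mcV$ with cofibrations, cofibration $\mcV$-categories have the same homotopy theory as cocomplete modules over the monoidal $\infty$-category generated by $\mcV$. The same holds in the presence of a monoidal, braided or symmetric monoidal structure, or of an action of any operad in groupoids. The base needs no model structure and no presentability, and the case of finite colimits is included.
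\end{abstract}

\section{Introduction}

The purpose of a cofibration category $\mcM$ is to compute colimits in its $\infty$-categorical localization $\mcM_\infty$ by means of ordinary colimits in $\mcM$. Szumi\l o proved that nothing is lost in this way: $\mcM\mapsto\mcM_\infty$ is an equivalence between the homotopy theories of cofibration categories and of cocomplete $\infty$-categories \cite{Szumilo,KS}. Vok\v r\'inek \cite{Vokrinek} introduced cofibration $\mcV$-categories, which carry an action of a monoidal category $\mcV$, and constructed their enriched diagram categories and derived weighted colimits. We determine the homotopy theory that these objects form. We show that
\begin{itemize}
\item cofibration $\mcV$-categories model exactly the cocomplete $\infty$-categories with a coherent action of $\mcV$, whatever the base $\mcV$ is;
\item this remains true when both sides carry a $\mcV$-linear monoidal, braided or symmetric monoidal structure.
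\end{itemize}

The case $\mcV=\Ch_\bbZ$ shows why one might doubt this. A strict action of chain complexes makes $\mcM$ additive, and $\Ch_\bbZ$ has no additive cofibrant replacement functor \cite[Section~1]{Vokrinek}. Moreover, the endomorphisms of a monoidal unit commute strictly, while an $E_\infty$-algebra over $\bbZ$ need not have a commutative dg model. Neither fact turns out to be an obstruction.

We state the results now and give the full definitions in Sections~\ref{s:cofibrations} and~\ref{s:cofcat}. Fix a regular cardinal $\kappa$, possibly $\omega$. Cofibration categories are understood to be $\kappa$-cocomplete, and $\Cat^\kappa_\infty$ is the symmetric monoidal $\infty$-category of small $\infty$-categories with $\kappa$-small colimits. A \emph{base} is a monoidal category $\mcV$ with cofibrations, together with any class of weak equivalences that is stable under tensoring with objects. No factorizations are required. A base generates a monoidal $\infty$-category $\mcV_\infty$ with $\kappa$-small colimits. This is the usual localization when $\mcV$ is a monoidal cofibration category, for instance the category of cofibrant objects in a monoidal model category with cofibrant unit. Let $\sfW$ denote the class of functors that induce equivalences of localizations.

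\begin{atheorem}\label{t:modules}
For every base $\mcV$, the functor $\mcM\mapsto\mcM_\infty$ induces an equivalence of $\infty$-categories
\[\{\text{cofibration $\mcV$-categories}\}[\sfW^{-1}]\ \simeq\ \LMod_{\mcV_\infty}(\Cat_\infty^\kappa).\]
\end{atheorem}

Thus every coherent action is presented by a strict action of the given category $\mcV$, and all linear functors and their higher homotopies are recovered from the strict ones.

By an \emph{operad in groupoids} we mean a small coloured $\infty$-operad whose spaces of operations are $1$-truncated. The operads for monoidal, braided and symmetric monoidal categories are examples.

\begin{atheorem}\label{t:algebras}
For every symmetric monoidal base $\mcV$ and every operad in groupoids $\mcO$, the functor $\mcM\mapsto\mcM_\infty$ induces an equivalence of $\infty$-categories
\[\{\text{$\mcO$-monoidal cofibration $\mcV$-categories}\}[\sfW^{-1}]\ \simeq\ \Alg_\mcO\bigl(\Mod_{\mcV_\infty}(\Cat_\infty^\kappa)\bigr).\]
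\end{atheorem}

In particular, every cocomplete symmetric monoidal $\bbZ$-linear $\infty$-category is presented by a symmetric monoidal cofibration category with a strict action of cofibrant chain complexes. We list some further consequences.

\begin{scorollary}\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Every associative (commutative) algebra in $\Cat^\kappa_\infty$ is of the form $\mcV_\infty$ for a (symmetric) monoidal cofibration category $\mcV$.
\item If a map of bases $\mcV\to\mcV'$ induces an equivalence $\mcV_\infty\simeq\mcV'_\infty$, then restriction of the action is an equivalence of the homotopy theories in Theorem~\ref{t:modules} and, for a symmetric map, of those in Theorem~\ref{t:algebras}.
\item Forgetting the action is an equivalence from the homotopy theory of simplicial cofibration categories to that of all cofibration categories. The same holds for $\mcO$-monoidal ones.
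\item Let $k$ be a commutative ring and $\kappa=\omega$. Then $k$-linear cofibration categories model exactly the finitely cocomplete modules over the $\infty$-category of finite free $k$-complexes in non-negative degrees.
\end{enumerate}
\end{scorollary}

\begin{proof}
Part (2) is immediate from the theorems. The remaining parts use the bases of Example~\ref{e:bases}: sets for (1), the inclusion of sets into simplicial sets for (3), and free $k$-modules for (4).
\end{proof}

Part (3) answers, for cofibration categories, questions that Hovey asked about model categories \cite[Chapter~8]{Hovey}. We make no claim about model categories themselves.

Szumi\l o's theorem is the case of Theorem~\ref{t:modules} in which $\mcV$ is the category of sets, and we obtain a new proof of it. The closest multiplicative and enriched results known to us concern presentable $\infty$-categories and combinatorial model categories. Nikolaus and Sagave \cite{NS} presented every presentably symmetric monoidal $\infty$-category by a model category, and Arakawa \cite{Arakawa} compared the two resulting homotopy theories. Haugseng \cite{Haugseng} rectified $\infty$-categories enriched in a sufficiently good monoidal model category. Our bases need not have a model structure, so these arguments are not available.

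Our method is to build a model of a given $\infty$-category by freely adjoining cofibrations. We do this among $\infty$-categories, where coherence is automatic, and then prove that the result is an ordinary category (Proposition~\ref{p:cellular}). This proposition is the main new step. Several surrounding ideas are known. Proving that free higher structures are truncated is a method used for type theories \cite{Uemura}. Adjoining free cofibrations while ignoring weak equivalences appears in Barton's work on premodel categories \cite{Barton}. Our $\infty$-categories with cofibrations are unpointed relatives of Barwick's Waldhausen $\infty$-categories \cite{Barwick}. The approximation property goes back to Waldhausen and Cisinski \cite[Section~7.6]{Cisinski}, and the passage to simplicial objects in the last section follows Dugger \cite{Dugger}.

\section{Two small examples}

The following examples are not needed later, but they show what has to be proved. In both, $\kappa=\omega$ and the base is the category of finite sets with injections as cofibrations.

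Free constructions can destroy ordinary categories. Take the monoidal category of finitely generated free abelian groups and freely adjoin an object $t$ to it, in the sense of monoidal $\infty$-categories with cofibrations. The integers act on $t$ from the left and from the right, and the two actions commute only up to coherent homotopy. So the endomorphisms of $t$ form the underlying space of $H\bbZ\wedge H\bbZ$, which is not discrete.

The situation is better when every object has been adjoined freely. The free symmetric monoidal $\infty$-category with cofibrations on one object $t$ is the ordinary category $\mcF$ of finite symmetric sequences of sets with free actions. Let $\mcC$ instead be free on a cofibration $1\cto d$ out of the unit. The maps $d^{\otimes m}\to d^{\otimes n}$ are the injections $m\to n$, and $\mcC$ consists of certain presheaves on finite sets and injections. Consider the symmetric monoidal functors
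\[L\colon\mcF\to\mcC,\quad t\mapsto d,\qquad\qquad R\colon\mcC\to\mcF,\quad(1\cto d)\mapsto(1\cto 1+t).\]
The $m$-th term of $R(d^{\otimes n})=(1+t)^{\otimes n}$ is the set of injections $m\to n$. Thus $R$ restricts a presheaf to the bijections, and it is a faithful right adjoint of $L$. This is the reason why $\mcC$ is ordinary. The definitions of $L$ and $R$ did not require any description of $\mcC$, and we will see in Section~\ref{s:cellular} that the adjunction does not require one either.

\section{Conventions and notations}

We use $\infty$-categories as in \cite{HTT,HA} and call one \emph{ordinary} if its mapping spaces are discrete. We write $\mcS$ for the $\infty$-category of spaces and $\PrL$ for that of presentable $\infty$-categories. The tensor products on $\PrL$ and $\Cat_\infty^\kappa$ are those of \cite[Section~4.8.1]{HA}. Coproducts are denoted by $+$ and initial objects by $0$. Large categories such as $\Ch_\bbZ$ are covered by passing to a larger universe and taking for $\kappa$ the cardinality of the original one.

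For an element $j$ of a poset, $j_!$ is the left adjoint of evaluation at $j$. Thus $(j_!x)(i)$ is $x$ for $i\geq j$ and is initial otherwise.

A functor is a \emph{localization} if it is universal among the functors that invert the same maps. We will use the following criterion, a variant of one due to Hinich \cite{Hinich}.

\begin{lemma}\label{l:criterion}
Let $p\colon\mcA\to\mcB$ be a functor. For $\sigma\colon[n]\to\mcB$, let $\mcA_\sigma$ be the fibre of $\Fun([n],\mcA)\to\Fun([n],\mcB)$ over $\sigma$. Suppose that every $\mcA_\sigma$ is non-empty and that every functor from a finite poset to $\mcA_\sigma$ is connected to a constant functor by natural transformations. Then $p$ is a localization.
\end{lemma}

\begin{proof}
Up to homotopy, a map from a sphere to the classifying space of $\mcA_\sigma$ comes from a functor defined on an iterated barycentric subdivision of some $\partial\Delta^k$, and this is a finite poset. Hence $\mcA_\sigma$ is weakly contractible. Let $W$ be the class of maps inverted by $p$, and let $\Fun([n],\mcA)^W$ have the pointwise $W$-maps as morphisms. The functor $\Fun([n],\mcA)^W\to\Map([n],\mcB)$ takes values in a space and has fibres $\mcA_\sigma$, so it is a weak homotopy equivalence. By \cite[Theorem~3.8]{MazelGee}, the $\infty$-category associated with the simplicial space $[n]\mapsto|\Fun([n],\mcA)^W|$ is $\mcA[W^{-1}]$.
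\end{proof}

\section{Categories with cofibrations}\label{s:cofibrations}

\subsection*{Exact functors}

An \emph{$\infty$-category with cofibrations} is an $\infty$-category with an initial object and a class of maps, called cofibrations, such that
\begin{itemize}
\item equivalences and all maps $0\to X$ are cofibrations, and cofibrations are closed under composition;
\item pushouts of cofibrations along arbitrary maps exist and are cofibrations;
\item if $\kappa>\omega$, then $\kappa$-small coproducts of cofibrations and composites of sequences $X_0\cto X_1\cto\cdots$ exist and are cofibrations.
\end{itemize}
The colimits mentioned here are called \emph{distinguished}. This is the reduced case of \cite[Section~4]{Vokrinek}, except that we follow \cite{Szumilo} in asking only for countable composites.

A functor is \emph{exact} if it preserves cofibrations and distinguished colimits. A functor of $n$ variables is exact if it preserves distinguished colimits in each variable and takes each $n$-tuple of cofibrations to a \emph{cofibrant cube}, i.e.\ one in which the pushout corner maps of all faces are cofibrations.

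A \emph{base} is a small ordinary monoidal category $\mcV$ with cofibrations whose tensor product is exact, together with a class of weak equivalences stable under tensoring with objects on either side. A map of bases is an exact monoidal functor that preserves weak equivalences.

\subsection*{Algebras}

We prove the two theorems together. An \emph{algebra} will mean an object of $\LMod_\mcV(\Cat_\infty)$ in the situation of Theorem~\ref{t:modules}, and an object of $\Alg_\mcO(\Mod_\mcV(\Cat_\infty))$ in the situation of Theorem~\ref{t:algebras}. The \emph{operations} of an algebra $\mcT$ are the action $\mcV\times\mcT\to\mcT$ and the functors $\mcT^n\to\mcT$, $n\geq0$, provided by $\mcO$. If $\mcO$ has several colours, an algebra has one underlying $\infty$-category for each of them. All conditions and constructions are then meant colour by colour, and we omit the colours from the notation.

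An ordinary algebra is the familiar thing. In the first situation it is a category with an action of $\mcV$. For the commutative operad it is a symmetric monoidal category with a symmetric monoidal functor from $\mcV$.

Let $\Cof$ be the $\infty$-category of small algebras with cofibrations in which all operations are exact. Its morphisms are the exact maps of algebras. The weak equivalences of $\mcV$ play no role in this definition.

\subsection*{Envelopes}

For a small $\infty$-category with cofibrations $\mcT$, the \emph{envelope} $\widehat\mcT$ is the $\infty$-category of presheaves of spaces that take distinguished colimits to limits. It is an accessible localization of the $\infty$-category of all presheaves and is closed in it under $\kappa$-filtered colimits. So the Yoneda embedding $\mcT\to\widehat\mcT$ is fully faithful and lands in $\kappa$-compact objects. It is the universal functor to a presentable $\infty$-category that preserves distinguished colimits.

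Operations extend to presheaves by Day convolution. If they are exact, they descend to envelopes \cite[Section~4.8.1 and Proposition~2.2.1.9]{HA}. In particular, $\widehat\mcV$ is monoidal. Let $\Pres$ denote $\LMod_{\widehat\mcV}(\PrL)$ or $\Alg_\mcO(\Mod_{\widehat\mcV}(\PrL))$, according to the situation. We call its objects \emph{presentable algebras} and regard all maps in them as cofibrations. For $\mcT\in\Cof$ and $\mcP\in\Pres$, maps $\widehat\mcT\to\mcP$ in $\Pres$ are then the same as exact maps of algebras $\mcT\to\mcP$. The $\infty$-category $\Pres$ has free objects on small $\infty$-categories and all small colimits \cite[Sections~3.1.3, 3.2.3 and~4.2.3]{HA}.

A \emph{subalgebra} of $\mcP\in\Pres$ is a replete full subcategory with a class of cofibrations that satisfies the axioms for an object of $\Cof$, apart from smallness, with operations and distinguished colimits computed in $\mcP$. Subalgebras are closed under intersections and under preimages along maps of $\Pres$. Every set of maps generates an essentially small subalgebra, obtained in $\kappa$ steps.

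\begin{lemma}\label{l:colimits}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Cof$ has small colimits and the envelope preserves them. A colimit is generated, as a subalgebra of its envelope, by the images of the cofibrations of the terms.
\item There are $\Obj,\Arr\in\Cof$ that corepresent the space of objects and the space of cofibrations. Their envelopes are the free presentable algebras on an object and on an arrow, and they are generated by this object and this arrow.
\item $\kappa$-filtered colimits in $\Cof$ are computed on underlying $\infty$-categories.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pair$ be the $\infty$-category of pairs $(\mcP,\mcT)$ of a presentable algebra and an essentially small subalgebra. Its morphisms are the maps in $\Pres$ that respect the subalgebras and their cofibrations. The colimit of a diagram $(\mcP_i,\mcT_i)$ is $\colim\mcP_i$ with the subalgebra generated by the cofibrations of all the $\mcT_i$. The functor $\Pair\to\Cof$, $(\mcP,\mcT)\mapsto\mcT$, has the left adjoint $\mcT\mapsto(\widehat\mcT,\mcT)$, and the unit is an equivalence. Hence $\Cof$ is a coreflective subcategory of $\Pair$, and so it is closed under colimits and retracts. This proves (a).

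Consider the free presentable algebra on an arrow, with the subalgebra generated by that arrow. This pair corepresents the functor that sends $(\mcP,\mcT)$ to the space of cofibrations of $\mcT$. That functor inverts the counit of the adjunction. So the pair is a retract of its coreflection and lies in $\Cof$. The same argument applies to an object, which proves (b).

For (c), form the colimit of the underlying algebras and call a map a cofibration if it comes from a cofibration at some stage. Every $\kappa$-small diagram comes from some stage, and $\kappa$-small limits of mapping spaces commute with the colimit. So the distinguished colimits exist and are those coming from the stages. The axioms and the universal property follow.
\end{proof}

\subsection*{Cocomplete algebras}

Let $\widehat\mcV_W$ be the localization of $\widehat\mcV$ in $\PrL$ at the weak equivalences of $\mcV$. It is a monoidal localization, and it is generated by the images of the objects of $\mcV$, which are $\kappa$-compact. We define $\mcV_\infty$ as the closure of these objects under $\kappa$-small colimits, so that $\widehat\mcV_W\simeq\Ind_\kappa\mcV_\infty$.

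Let $\Cocomp\subseteq\Cof$ be the full subcategory of those algebras in which every map is a cofibration and on which the weak equivalences of $\mcV$ act by equivalences.

\begin{lemma}\label{l:target}
Restriction along $\mcV\to\mcV_\infty$ identifies the right-hand side of Theorem~\ref{t:modules}, respectively Theorem~\ref{t:algebras}, with $\Cocomp$.
\end{lemma}

\begin{proof}
Each $\mcE\in\Cocomp$ has pushouts and $\kappa$-small coproducts, hence all $\kappa$-small colimits, and $\widehat\mcE=\Ind_\kappa\mcE$. Modules over $\widehat\mcV_W$ form the full subcategory of those $\widehat\mcV$-modules on which the weak equivalences act invertibly. In the symmetric case, the two relative tensor products agree on them. Therefore $\Cocomp$ is the full subcategory of $\Pair$ on the pairs $(\mcP,\mcE)$ in which $\mcP$ is a presentable algebra over $\widehat\mcV_W$, all maps of $\mcE$ are cofibrations, and $\Ind_\kappa\mcE\simeq\mcP$. A subcategory closed under $\kappa$-small colimits is stable under $\mcV$ if and only if it is stable under $\mcV_\infty$. So the symmetric monoidal functor $\Ind_\kappa$ identifies the algebras over $\mcV_\infty$ in $\Cat_\infty^\kappa$ with the same pairs.
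\end{proof}

\subsection*{Approximating functors}

Let $\mcN$ be an $\infty$-category with cofibrations, let $\mcE$ have $\kappa$-small colimits, and let $q\colon\mcN\to\mcE$ preserve distinguished colimits. A map $i\colon X\to Y$ \emph{realizes} $u\colon qX\to e$ if $qi$ is equivalent to $u$ under $qX$. We call $q$ \emph{approximating} if every map $qX\to e$ is realized by a cofibration. The next lemma does not assume any factorizations in $\mcN$.

\begin{lemma}\label{l:approximating}
An approximating functor $q\colon\mcN\to\mcE$ is a localization. A functor $f\colon\mcE\to\mcE'$ to an $\infty$-category with $\kappa$-small colimits preserves them if and only if $fq$ preserves distinguished colimits.
\end{lemma}

\begin{proof}
Let $J$ be a finite poset, $x\colon J\to\mcN$ a diagram and $u\colon qx\to b$ a map of diagrams. We claim that $u$ is realized by some $x\to x'$. We treat the elements of $J$ in a linear order that extends the given one. Starting from $x'=x$, we maintain a factorization $qx\to qx'\to b$ of $u$ whose second map is an equivalence at the elements treated so far. To treat $j$, realize $qx'(j)\to b(j)$ by a cofibration $x'(j)\cto y$ and replace $x'$ by the pushout
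\[x'+_{j_!x'(j)}j_!y.\]
This pushout is preserved by $q$, so the map to $b$ extends to it. The new value at $j$ is $y$, and the values at earlier elements do not change. This proves the claim.

Now let $\sigma\colon[n]\to\mcE$. The claim applied to $0\to\sigma$ gives an object $x_0\in\mcN_\sigma$. Let $K$ be a finite poset and $\pi\colon K\times[n]\to[n]$ the projection. A functor $K\to\mcN_\sigma$ is a diagram $x\colon K\times[n]\to\mcN$ with an equivalence $qx\simeq\pi^*\sigma$. Realizing the induced map $q(x+\pi^*x_0)\to\pi^*\sigma$ gives transformations $x\to x'\leftarrow\pi^*x_0$ of functors $K\to\mcN_\sigma$. By Lemma~\ref{l:criterion}, $q$ is a localization.

Finally, every object of $\mcE$ comes from $\mcN$, and every span in $\mcE$ comes from a span of cofibrations. So if $fq$ preserves distinguished colimits, then $f$ preserves pushouts and $\kappa$-small coproducts. The converse is clear.
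\end{proof}

\section{Cellular algebras}\label{s:cellular}

Let $\Obj\to\Arr$ classify the domain of the universal cofibration. Its pushout along the map that classifies $X\in\mcT$ adjoins to $\mcT$ a free cofibration $X\cto d$, which we call a \emph{cell}. An object of $\Cof$ is \emph{cellular} if it is obtained from the initial object by a transfinite sequence of such pushouts. We show that cellular algebras are ordinary, starting with the free ones.

\subsection*{Free algebras}

The next proposition is the only place where we use that $\mcV$ is ordinary and that $\mcO$ is an operad in groupoids.

\begin{proposition}\label{p:free}
Every coproduct $\mcF$ of copies of $\Obj$ is ordinary.
\end{proposition}

\begin{proof}
Let $S$ be the set of generators. By Lemma~\ref{l:colimits}, $\widehat\mcF$ is the free presentable algebra on $S$. We claim that
\[\widehat\mcF\simeq\Fun(G^\op,\widehat\mcV)\]
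for an ordinary groupoid $G$. In the situation of Theorem~\ref{t:modules}, take $G=S$. In that of Theorem~\ref{t:algebras}, the functor $\mcS\to\Mod_{\widehat\mcV}(\PrL)$, $G\mapsto\Fun(G^\op,\widehat\mcV)$, is symmetric monoidal and preserves colimits, so it preserves free algebras. We may thus take for $G$ the free $\mcO$-algebra on $S$ in spaces. It maps to the groupoid of finite sets over $S$, with spaces of operations of $\mcO$ as fibres, so it is $1$-truncated.

For $g\in G$, let $g_!\colon\widehat\mcV\to\widehat\mcF$ be left adjoint to evaluation at $g$. The action satisfies $v\otimes g_!v'\simeq g_!(v\otimes v')$, and an operation $\mu$ of $\mcO$ satisfies
\[\mu(g_{1!}v_1,\dots,g_{n!}v_n)\simeq\mu(g_1,\dots,g_n)_!(v_1\otimes\dots\otimes v_n).\]
Let $\mcF'$ be the smallest full subcategory with cofibrations of $\widehat\mcF$ that contains the maps $g_!i$, for $i$ a cofibration of $\mcV$. By the formulas, each operation takes tuples of these generators to cofibrant cubes in $\mcF'$. It then does the same with all cofibrations of $\mcF'$. Indeed, if all arguments but one are fixed, the objects and maps that yield cofibrant cubes form a subcategory with cofibrations, so we can pass from generators to $\mcF'$ one variable at a time. Hence $\mcF'$ is a subalgebra and contains $\mcF$. It remains to show that $\mcF'$ is ordinary. Note that the value of $g_!i$ at $h$ is the coproduct of $G(h,g)$ copies of $i$.

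Suppose first that $\kappa=\omega$. The ordinary category $\Ind\mcV$ is a full subcategory of $\widehat\mcV$ closed under filtered colimits. Call one of its maps \emph{admissible} if all its pushouts along maps of $\Ind\mcV$, computed in $\widehat\mcV$, lie in $\Ind\mcV$. A cofibration of $\mcV$ is admissible: its domain is compact, so such a pushout is a filtered colimit of pushouts in $\mcV$. Arbitrary coproducts of cofibrations are then admissible as well, by passing to the filtered colimit of finite subcoproducts. Admissible maps are closed under composition and pushouts. Hence every cofibration of $\mcF'$ is pointwise admissible, and $\mcF'\subseteq\Fun(G^\op,\Ind\mcV)$ is ordinary.

Suppose now that $\kappa>\omega$. Then $G$ is the $\kappa$-filtered union of its subgroupoids $H$ with fewer than $\kappa$ morphisms. Define $\mcF'_H\subseteq\Fun(H^\op,\widehat\mcV)$ in the same way as $\mcF'$. Its generators are pointwise cofibrations of $\mcV$, so it is contained in $\Fun(H^\op,\mcV)$ and is ordinary. Its objects are $\kappa$-compact. Writing a subscript for left Kan extension, we obtain for $A,B\in\mcF'_H$
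\[\Map(A_G,B_G)\simeq\Map\bigl(A,\colim_{H'\supseteq H}B_{H'}|_H\bigr)\simeq\colim_{H'\supseteq H}\Map(A_{H'},B_{H'}).\]
So the ordinary category $\colim_H\mcF'_H$ embeds fully into $\widehat\mcF$. As in Lemma~\ref{l:colimits}(c), it is a subcategory with cofibrations. It contains the generators, and hence it contains $\mcF'$.
\end{proof}

\subsection*{Comparison with a free algebra}

For $\mcP,\mcQ\in\Pres$, let $\Hom(\mcP,\mcQ)$ be the $\infty$-category of maps $\mcP\to\mcQ$ and natural transformations compatible with the operations. It is characterized by
\[\Map(K,\Hom(\mcP,\mcQ))\simeq\Map_\Pres(\mcP,\Fun(K,\mcQ)),\]
where $\Fun(K,\mcQ)$ has the pointwise operations. In particular, $\Hom(-,\mcQ)$ takes colimits to limits, and it takes $\widehat\Obj$ and $\widehat\Arr$ to $\mcQ$ and $\mcQ^{[1]}$.

\begin{proposition}\label{p:cellular}
Every cellular algebra is ordinary.
\end{proposition}

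\begin{proof}
Let $\mcC=\mcC_\lambda$ have stages $\mcC_\alpha$ and cells $X_\alpha\cto d_\alpha$, where $X_\alpha\in\mcC_\alpha$ and $\alpha<\lambda$. Let $\mcF$ be free on objects $t_\alpha$, $\alpha<\lambda$. Define $L\colon\mcF\to\mcC$ by $Lt_\alpha=d_\alpha$, and define $R\colon\mcC\to\mcF$ recursively by
\[R(X_\alpha\cto d_\alpha)=(RX_\alpha\cto RX_\alpha+t_\alpha).\]
Both are maps in $\Cof$, and we use the same letters for their extensions to the envelopes. The inclusions $t_\alpha\to RX_\alpha+t_\alpha$ define $\eta\colon\id\to RL$ in $\Hom(\widehat\mcF,\widehat\mcF)$. We claim that $\eta$ is the unit of an adjunction.

Let $\mcQ\in\Pres$, $f\in\Hom(\widehat\mcC,\mcQ)$ and $g\in\Hom(\widehat\mcF,\mcQ)$, and consider
\begin{equation}\label{eq:transpose}
\Map(gR,f)\longrightarrow\Map(g,fL)\simeq\prod_{\alpha<\lambda}\Map(gt_\alpha,fd_\alpha),\qquad\theta\mapsto\theta L\circ g\eta.
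\end{equation}
By Lemma~\ref{l:colimits}, $\Hom(\widehat\mcC,\mcQ)$ is the limit of a continuous tower that starts with a point and has steps
\[\Hom(\widehat\mcC_{\alpha+1},\mcQ)\simeq\Hom(\widehat\mcC_\alpha,\mcQ)\times_\mcQ\mcQ^{[1]}.\]
So the space of extensions of a transformation $gR\to f$ from stage $\alpha$ to stage $\alpha+1$ is the space of maps $gRd_\alpha\to fd_\alpha$ under $gRX_\alpha$. Since $gRd_\alpha\simeq gRX_\alpha+gt_\alpha$, restriction to the second summand identifies this space with $\Map(gt_\alpha,fd_\alpha)$. By transfinite induction, \eqref{eq:transpose} is an equivalence.

Taking $g=L$ and $f=\id$, we find $\varepsilon\colon LR\to\id$ with $\varepsilon L\circ L\eta\simeq\id_L$. Next take $g=\id$ and $f=R$. Then \eqref{eq:transpose} sends $R\varepsilon\circ\eta R$ to
\[R\varepsilon L\circ\eta RL\circ\eta\simeq R\varepsilon L\circ RL\eta\circ\eta\simeq\eta,\]
which is also the image of $\id_R$. So both triangle identities hold, and $L\colon\widehat\mcF\to\widehat\mcC$ is left adjoint to $R$.

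Let $\mcD\subseteq\widehat\mcC$ be the closure of the image of $L$ under colimits. It is closed under the operations, because they preserve colimits in each variable and $L$ is a map of algebras. Thus it is a subalgebra in which all maps are cofibrations. It contains every $d_\alpha$, so by induction and Lemma~\ref{l:colimits} it contains the image of every $\mcC_\alpha$. Hence $\mcD=\widehat\mcC$, which implies that $R$ is conservative.

For $Z\in\widehat\mcC$, the augmented simplicial object $(LR)^{\bullet+1}Z\to Z$ splits after applying $R$. Since $R$ is conservative and preserves colimits, it is a colimit diagram. Therefore
\[\Map(Z,Z')\simeq\lim_{[n]\in\Delta}\Map\bigl((RL)^nRZ,RZ'\bigr).\]
If $Z$ and $Z'$ lie in $\mcC$, all objects on the right lie in $\mcF$. By Proposition~\ref{p:free}, $\Map(Z,Z')$ is then a limit of discrete spaces, and so it is discrete.
\end{proof}

\subsection*{Cellular diagrams}

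Let $J$ be a poset. A diagram $J\to\Cof$ is \emph{cellular} if it is obtained from the initial diagram by a transfinite sequence of pushouts of maps $j_!\Obj\to j_!\Arr$. The values of a cellular diagram are cellular algebras. Left Kan extension along a map of posets $\pi$ takes $j_!$ to $(\pi j)_!$, so it preserves cellular diagrams.

\begin{lemma}\label{l:small_object}
Let $c_0\to a\to b$ be maps of diagrams $J\to\Cof$. Suppose that $c_0$ is cellular, that $b$ takes values in $\Cocomp$, and that $a\to b$ is pointwise approximating. Then $c_0\to a$ factors through a cellular diagram $c$ for which $c\to b$ is pointwise approximating.
\end{lemma}

\begin{proof}
We construct a continuous chain $c_\beta$ over $a$, for $\beta\leq\kappa$. Given $p\colon c_\beta\to a$, write $q\colon c_\beta\to b$ for the composite. For each $j\in J$, each $X\in c_\beta(j)$ and each $u\colon qX\to e$ in $b(j)$, choose a cofibration $pX\cto Y$ in $a(j)$ that realizes $u$. Attach a cell at $j$ along $X$ and send it to this cofibration. Attaching all these cells gives $c_{\beta+1}\to a$. Put $c=c_\kappa$. By Lemma~\ref{l:colimits}(c), every $X\in c(j)$ comes from some $c_\beta(j)$ with $\beta<\kappa$. So every map $qX\to e$ is realized by one of the cells.
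\end{proof}

\section{Cofibration categories}\label{s:cofcat}

Following \cite{Szumilo}, a \emph{cofibration category} is an ordinary category with cofibrations, together with a class of weak equivalences, such that
\begin{itemize}
\item weak equivalences contain the isomorphisms and have the 2-out-of-6 property;
\item trivial cofibrations are stable under pushouts and, if $\kappa>\omega$, under $\kappa$-small coproducts and countable composites;
\item every map is a cofibration followed by a weak equivalence.
\end{itemize}

We use the following known facts about the localization $\gamma\colon\mcM\to\mcM_\infty$ of a cofibration category. First, $\mcM_\infty$ has $\kappa$-small colimits and $\gamma$ preserves distinguished colimits. For pushouts and coproducts this is dual to \cite[Sections~7.5 and~7.7]{Cisinski}. It follows for sequences because the mapping telescope of a sequence of cofibrations is weakly equivalent to its colimit \cite[Section~1.6]{RB}. Second, $\gamma$ inverts only the weak equivalences \cite[Section~7.2]{RB}. Third, every map of $\mcM_\infty$ is homotopic to a fraction $\gamma(w)^{-1}\gamma(f)$ \cite[Section~2]{Brown}. Factoring $f$, we see that $\gamma$ is approximating.

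Let $\CofCat$ be the $(2,1)$-category of ordinary objects of $\Cof$ that are cofibration categories and whose operations preserve weak equivalences in each variable, including the variable in $\mcV$. Its morphisms are the exact maps of algebras that preserve weak equivalences. Its objects are the \emph{cofibration $\mcV$-categories} of Theorem~\ref{t:modules} and the \emph{$\mcO$-monoidal cofibration $\mcV$-categories} of Theorem~\ref{t:algebras}. In the terminology of \cite{Vokrinek}, the cofibrations of $\mcV$ are flat for them.

In Theorem~\ref{t:modules}, one may equally well discard the natural isomorphisms and localize the underlying ordinary category. This follows from the dual of \cite[Proposition~1.3.4.7]{HA}, because natural isomorphisms of functors into $\mcM$ are represented by the category of isomorphisms in $\mcM$, which is weakly equivalent to $\mcM$.

\subsection*{Approximations}

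Let $\App$ be the full subcategory of $\Cof^{[1]}$ on the approximating maps $q\colon\mcN\to\mcE$ with $\mcN$ ordinary and $\mcE\in\Cocomp$. Write $W_q$ for the class of maps inverted by $q$.

\begin{lemma}\label{l:embedding}
The functor $q\mapsto(\mcN,W_q)$ embeds $\App$ fully into the $(2,1)$-category of ordinary objects of $\Cof$ equipped with a class of weak equivalences. Its image contains $\CofCat$, with $\mcM$ corresponding to $\gamma\colon\mcM\to\mcM_\infty$.
\end{lemma}

\begin{proof}
Localization of $\infty$-categories with weak equivalences preserves finite products. So the localization of an algebra at a class of maps preserved by the operations is again an algebra, and it has the same universal property among algebras (\cite{Hinich}, \cite[Section~4.1.7]{HA}). By Lemma~\ref{l:approximating}, this applies to every $q\in\App$.

Given $q,q'\in\App$ and $f\colon\mcN\to\mcN'$ in $\Cof$, the space of maps of algebras $\mcE\to\mcE'$ that extend $q'f$ is therefore contractible if $f(W_q)\subseteq W_{q'}$, and empty otherwise. The extension is exact by Lemma~\ref{l:approximating}. This proves full faithfulness.

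For $\mcM\in\CofCat$, the operations of $\mcM_\infty$ preserve $\kappa$-small colimits in each variable from $\mcM_\infty$, by the same lemma. In the variable from $\mcV$, the action preserves distinguished colimits and inverts weak equivalences, because it is a composite $\mcV\to\mcM\to\mcM_\infty$. So $\gamma\in\App$, and $W_\gamma$ is the class of weak equivalences.
\end{proof}

From now on we regard $\CofCat$ as a full subcategory of $\App$. The functor $\mcM\mapsto\mcM_\infty$ of the main theorems is the restriction of the codomain functor $\App\to\Cocomp$.

\begin{example}\label{e:bases}
Suppose that the base $\mcV$ is a cofibration category. By Lemma~\ref{l:approximating}, applying $\Ind_\kappa$ to its localization gives an $\infty$-category with the universal property of $\widehat\mcV_W$. So the two meanings of $\mcV_\infty$ agree. For instance, $\kappa$-small simplicial sets give the $\infty$-category of $\kappa$-small spaces, which is the unit of $\Cat_\infty^\kappa$.

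Let $\mcV$ consist of $\kappa$-small sets, with injections as cofibrations and bijections as weak equivalences. Then $\widehat\mcV=\mcS$, and $\mcV_\infty$ is again the unit. Every presentable $\infty$-category has a unique action of $\mcS$, and it restricts to an exact action of $\mcV$ on every subcategory with cofibrations. So the action is no extra structure, and we recover unenriched cofibration categories.

Let $\kappa=\omega$ and let $\mcV$ consist of the finitely generated free modules over a commutative ring $k$, with coproduct inclusions as cofibrations and isomorphisms as weak equivalences. An exact action of $\mcV$ on an ordinary category with cofibrations is the same as a $k$-linear structure. The envelope consists of the presheaves that take finite sums to products, so it is the connective derived $\infty$-category of $k$ \cite[Section~5.5.9]{HTT}. Thus $\mcV_\infty$ consists of the finite free complexes in non-negative degrees.
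\end{example}

\section{Proof of Theorems~\ref{t:modules} and~\ref{t:algebras}}

By Lemma~\ref{l:target}, we have to show that $\CofCat\to\Cocomp$ is a localization.

\subsection*{Proof for approximations}

We first show that $\App\to\Cocomp$ is a localization, using Lemma~\ref{l:criterion}. Fix $\sigma\colon[n]\to\Cocomp$. The fibre $\App_\sigma$ is the full subcategory of $\Fun([n],\Cof)_{/\sigma}$ on the pointwise approximating maps with pointwise ordinary domain.

The identity of $\sigma$ is pointwise approximating. Hence Lemma~\ref{l:small_object}, with $a=b=\sigma$, and Proposition~\ref{p:cellular} give the following statement:
\begin{equation}\label{eq:completion}
\text{every map from a cellular diagram to $\sigma$ factors through an object of $\App_\sigma$.}
\end{equation}
For the initial diagram, it says that $\App_\sigma$ is non-empty.

Let $K$ be a finite poset and $\pi\colon K\times[n]\to[n]$ the projection. A functor $K\to\App_\sigma$ is a diagram $a\colon K\times[n]\to\Cof$ of ordinary algebras with a pointwise approximating map $a\to\pi^*\sigma$. Lemma~\ref{l:small_object} provides a cellular diagram $c$ and a map $c\to a$ such that $c\to\pi^*\sigma$ is pointwise approximating. By Proposition~\ref{p:cellular}, $c$ is again a functor $K\to\App_\sigma$.

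The left Kan extension $\pi_!c$ is cellular. By \eqref{eq:completion}, the adjoint map $\pi_!c\to\sigma$ factors through some $c'\in\App_\sigma$. We obtain transformations
\[a\longleftarrow c\longrightarrow\pi^*c'\]
of functors $K\to\App_\sigma$, and the last functor is constant. So Lemma~\ref{l:criterion} applies.

\subsection*{Proof for cofibration categories}

Let $\sfW$ also denote the class of maps of $\App$ that become equivalences in $\Cocomp$. Proposition~\ref{p:simplicial} below gives a functor $\simp\colon\App\to\CofCat$ and a natural map $\mcN\to\simp\mcN$ in $\sfW$. By the 2-out-of-3 property, $\simp$ preserves $\sfW$. After localization, it is therefore inverse to the inclusion, and
\[\CofCat[\sfW^{-1}]\simeq\App[\sfW^{-1}]\simeq\Cocomp.\]
This proves both theorems.\qed

\section{Simplicial diagrams}

For $q\colon\mcN\to\mcE$ in $\App$, the only axiom of a cofibration category that $(\mcN,W_q)$ may fail is the existence of factorizations. We now supply them functorially.

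Equip $\Fun(\Delta^\op,\mcN)$ with the pointwise cofibrations and operations. For a finite simplicial set $K$ and a simplicial object $X$, let $K\cdot X$ have the coproduct of $K_n$ copies of $X_n$ in degree $n$. We identify objects of $\mcN$ with constant simplicial objects. Let $\simp\mcN$ be the smallest replete full subcategory that contains all $\Delta^k\cdot A$, $A\in\mcN$, and is closed under distinguished colimits. Its cofibrations are the pointwise ones.

Induction on the cells of $K$ shows that $K\cdot A\in\simp\mcN$. The functors $K\cdot-$ and the operations preserve distinguished colimits in each variable, and they take generators to objects of this form. So $\simp\mcN$ is closed under them, and it is an ordinary object of $\Cof$.

For $X\in\simp\mcN$, put
\[|X|=\colim_{[n]\in\Delta^\op}qX_n,\]
computed in $\widehat\mcE$. This functor preserves distinguished colimits. Since $\Delta^\op$ is sifted, it commutes with the operations, and $|K\cdot X|$ is the tensor of $|X|$ with the homotopy type of $K$. In particular $|\Delta^k\cdot A|\simeq qA$, and it follows that $|X|$ lies in $\mcE$ for all $X\in\simp\mcN$. We define the weak equivalences of $\simp\mcN$ as the maps inverted by $|{-}|$.

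\begin{proposition}\label{p:simplicial}
The construction $\simp$ is a functor $\App\to\CofCat$, and the natural inclusion $\mcN\to\simp\mcN$ induces an equivalence $\mcE\to(\simp\mcN)_\infty$.
\end{proposition}

\begin{proof}
The properties of $|{-}|$ show that the operations preserve weak equivalences, and they give all axioms of a cofibration category except for factorizations. The map $X+X\to\Delta^1\cdot X$ is a coproduct inclusion in each degree, and $\Delta^1\cdot X\to X$ is a weak equivalence. So the mapping cylinder $(\Delta^1\cdot X)+_XY$ factors any map $X\to Y$, and $\simp\mcN\in\CofCat$.

A morphism of $\App$, applied in each degree, gives an exact map $\simp\mcN\to\simp\mcN'$. It preserves weak equivalences because $\widehat\mcE\to\widehat{\mcE'}$ preserves colimits. By Lemma~\ref{l:embedding}, nothing more is needed for $\simp$ to be a functor and for the inclusion to be natural.

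Write $\gamma\colon\simp\mcN\to\mcT$ for the localization. The inclusion induces $\iota\colon\mcE\to\mcT$, which preserves $\kappa$-small colimits by Lemma~\ref{l:approximating}. The functor $|{-}|$ induces $\rho\colon\mcT\to\mcE$, and $\rho\iota\simeq\id$. In $\widehat\mcT$ we have $\iota\rho\gamma X\simeq\colim_m\gamma X_m$. It remains to identify this colimit naturally with $\gamma X$.

Let $T$ be the twisted arrow category of $\Delta$, with the variance for which $([n]\to[m])\mapsto\Delta^n\cdot X_m$ is a functor. The canonical maps $\Delta^n\cdot X_m\to X$ form a cocone on it. We obtain natural maps in $\widehat\mcT$,
\[\colim_{\Delta^\op}\gamma X_m\longleftarrow\colim_T\gamma(\Delta^n\cdot X_m)\xrightarrow{\ \theta\ }\gamma X.\]
The left one is an equivalence. Indeed, each $\Delta^n\cdot X_m\to X_m$ is a weak equivalence, and $T\to\Delta^\op$ is cofinal, being a cartesian fibration with weakly contractible fibres $\Delta_{/[m]}$.

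The domain and codomain of $\theta$ preserve distinguished colimits in $X$, so it suffices to prove that $\theta$ is an equivalence for $X=\Delta^k\cdot A$. In this case $\colim_m\gamma X_m$ is the colimit of the constant diagram $\gamma A$ indexed by the simplices of $\Delta^k$. Their category is weakly contractible. So the map $\gamma(\Delta^k\cdot A)\to\colim_T\gamma(\Delta^n\cdot X_m)$ that corresponds to the identity of $[k]$ is an equivalence. Its composite with $\theta$ is the identity. Hence $\theta$ is an equivalence and $\iota\rho\simeq\id$.
\end{proof}

\end{document}
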